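# Laplacian systems in logarithmic space, by telescoping twice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Gall proved that Laplacian systems with polynomially bounded weights can be solved approximately in randomized logarithmic space. We give a one-page proof. The algorithm walks for a uniformly random number of steps and adds up the right-hand side along the way. The analysis consists of one identity about cuts, two telescoping sums and Hoeffding's inequality. It uses no eigenvalues, infinite series, lazy walk or connectivity test. We also give a short proof of Le Gall's second theorem, on the smallest nonzero eigenvalue.

## 1. Introduction

Let $G$ be an undirected graph on $V=\{1,\dots,n\}$, $n\ge2$, with nonnegative symmetric weight matrix $W=(w_{uv})$. Loops are allowed, and $G$ need not be connected. The weights are *polynomially bounded*: every nonzero weight lies in $[n^{-c},n^c]$ for a fixed constant $c$. Put $d_u=\sum_v w_{uv}$ and $D=\operatorname{diag}(d_u)$. The normalized Laplacian is
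$$L=I-D^{-1/2}WD^{-1/2},$$
with a zero row and column at each isolated vertex. For $b\in\operatorname{Im}L$, the vector $L^\dagger b$ is the unique solution of $Lx=b$ that lies in $\operatorname{Im}L$.

Algorithms have read-only input and write-only output, and must halt for every outcome of their random choices. We may assume that the failure probability $\gamma$ is at most $1/4$. The following are Theorems 1.1 and 1.2 of Le Gall [1].

**Theorem 1 (main theorem).** *Given $G$, a unit vector $b\in\operatorname{Im}L$ and $\epsilon,\gamma\in(0,1)$, a randomized algorithm using space $O(\log(n/\epsilon)+\log\log(1/\gamma))$ outputs $\tilde x$ such that $\|\tilde x-L^\dagger b\|_2\le\epsilon$ with probability at least $1-\gamma$.*

**Theorem 2.** *Suppose $L\ne0$, and let $\lambda$ be its smallest nonzero eigenvalue. Given $G$ and $\delta,\gamma\in(0,1)$, a randomized algorithm using space $O(\delta^{-1}\log n+\log\log(1/\gamma))$ outputs $\tilde\lambda$ such that $|\tilde\lambda-\lambda|\le\delta\lambda$ with probability at least $1-\gamma$.*

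### Previous proofs

Le Gall [1] reduces to connected graphs and writes $L^\dagger$ as an integral of the heat kernel. He truncates the integral, replaces it by a Riemann sum, expands each term in a truncated Poisson series, and estimates the Poisson weights by a separate simulation. Doron, Le Gall and Ta-Shma [2] instead peel off the kernel and approximate a Taylor series. They also treat Eulerian and polynomially mixing directed graphs, using the Jordan normal form.

The simplest earlier route we know comes from the sublinear-time solver of Andoni, Krauthgamer and Pogrow [3], refined by Kwok, Wei and Yang [4]. It samples the terms of the series $\frac12\sum_t(I-L/2)^tb$ by random walks. Besides the sampling, deriving Theorem 1 this way takes four steps:

1. Make the walk lazy, because the ordinary series can diverge on bipartite graphs.
2. Diagonalize, to express the decay of the terms through $\lambda$.
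3. Prove or quote the bound $\lambda\ge1/\operatorname{poly}(n)$ (see [5]).
4. Bound the geometric tail and truncate.

Feng, Li and Peng [6] analyze randomly killed walks for diagonally dominant systems. Their result for singular systems takes the $\infty$-norm condition number as given.

Deterministic solvers are much more involved. Murtagh, Reingold, Sidford and Vadhan [7] use space $O(\log n\log\log(n/\epsilon))$. A recent preprint [8] announces $\mathsf{L}=\mathsf{BPL}$. Applying such a result still requires a randomized algorithm like the one below, and we do not use it.

### What is new

The contribution is the proof. The series arguments above establish exponential convergence in the walk length $T$. But a walk of length $T$ needs only a counter of $\log T$ bits, so **an error of order $1/T$ is enough**. Stopping at a uniformly random time gives that rate by a finite identity, whether or not the walk mixes. This removes steps 1, 2 and 4. In place of step 3 we prove one elementary inequality, Lemma 3. The price is a larger polynomial running time.

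The ingredients are classical. Solving linear systems by random walks goes back to von Neumann and Ulam [9]. Averaging the partial sums of a Neumann series comes from mean ergodic theory [10, 11]. Lemma 3 rests on the familiar electrical fact that no wire carries more than the total injected current.

The only result we quote is **Hoeffding's inequality** [12]: the average of $N$ independent copies of a random variable with values in $[-A,A]$ differs from its expectation by more than $\alpha$ with probability at most $2\exp(-N\alpha^2/(2A^2))$.

As in [1], we first treat arithmetic and elementary random choices as exact. Section 4 removes this convention.

## 2. Proof of Theorem 1

Scaling all weights does not change $L$, and neither does adding a loop at an isolated vertex. So assume that every $d_u\ge1$ and that all nonzero weights lie in $[1,B]$, for an integer $B=n^{O(1)}$. Then $\sum_u d_u\le n^2B$. Put
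$$P=D^{-1}W,\qquad \Delta=I-P=D^{-1/2}LD^{1/2},\qquad \kappa=n^3B .$$
Here $P$ is the transition matrix of the random walk on $G$. Write $\|h\|=\max_u|h(u)|$, so that $\|Ph\|\le\|h\|$.

Let $f=D^{-1/2}L^\dagger b$ and $g=D^{-1/2}b$. Then
$$\Delta f=g,\qquad f\in\operatorname{Im}\Delta,\qquad \|g\|\le1 .$$

**Lemma 3.** *Every $h\in\operatorname{Im}\Delta$ satisfies $\|h\|\le\kappa\|\Delta h\|$.*

*Proof.* For any $\varphi\in\mathbb R^V$ we have $d_u\,\Delta\varphi(u)=\sum_v w_{uv}(\varphi(u)-\varphi(v))$. Sum this over $u$ in a set $S$. The edges inside $S$ cancel, so
$$\sum_{u\in S}d_u\,\Delta\varphi(u)=\sum_{u\in S,\ v\notin S}w_{uv}\bigl(\varphi(u)-\varphi(v)\bigr).\tag{1}$$

Given an edge $yz$ with $h(y)>h(z)$, take $\varphi=h$ and $S=\{u:h(u)\ge h(y)\}$. All terms on the right are nonnegative, and one of them is at least $h(y)-h(z)$. Hence $h$ changes by at most $n^2B\|\Delta h\|$ along any edge.

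Now take $\varphi$ with $\Delta\varphi=h$, and let $S$ be a connected component. Then (1) gives $\sum_{u\in S}d_uh(u)=0$. So every vertex $u$ is joined, by a path of fewer than $n$ edges, to a vertex $v$ with $h(u)h(v)\le0$. Therefore $|h(u)|\le|h(u)-h(v)|\le n^3B\|\Delta h\|$. ∎

**The estimator.** Choose $K$ uniformly from $\{0,\dots,T-1\}$. Independently, run the random walk $X_0=i,X_1,X_2,\dots$, and put
$$Z_i=g(X_0)+g(X_1)+\dots+g(X_{K-1}).$$
The sum is empty when $K=0$, and $|Z_i|\le T$ always.

**Lemma 4.** $|\mathbb E Z_i-f(i)|\le2\kappa^2/T$.

*Proof.* Given $K=k$, the expectation of $Z_i$ is the $i$-th entry of
$$\sum_{t<k}P^tg=\sum_{t<k}P^t(I-P)f=f-P^kf .$$
Thus $\mathbb EZ_i=f(i)-r(i)$, where $r=\frac1T\sum_{k<T}P^kf$. Telescoping a second time gives
$$\Delta r=\frac{f-P^Tf}{T}.$$
Since $f\in\operatorname{Im}\Delta$ and $P$ commutes with $\Delta$, also $r\in\operatorname{Im}\Delta$. Apply Lemma 3 to $r$ and then to $f$:
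$$\|r\|\le\kappa\|\Delta r\|\le\frac{2\kappa\|f\|}{T}\le\frac{2\kappa^2\|g\|}{T}\le\frac{2\kappa^2}{T}.\qquad∎$$

**The algorithm.** Let $\alpha=\epsilon/(3nB)$. Let $T$ and $N$ be the least powers of two with
$$T\ge2\kappa^2/\alpha,\qquad N\ge2(T/\alpha)^2\lceil\log_2(2n/\gamma)\rceil .$$

> For $i=1,\dots,n$: compute the average $\tilde f(i)$ of $N$ independent copies of $Z_i$, and output $\tilde x_i=\sqrt{d_i}\,\tilde f(i)$.

By Hoeffding's inequality and a union bound, with probability at least $1-\gamma$ every $\tilde f(i)$ is within $\alpha$ of $\mathbb EZ_i$. By Lemma 4, $\mathbb EZ_i$ is within $\alpha$ of $f(i)$. Allowing a further $\alpha$ for the rounding in Section 4, we obtain
$$\|\tilde x-L^\dagger b\|_2^2=\sum_i d_i\bigl(\tilde f(i)-f(i)\bigr)^2\le n^2B(3\alpha)^2\le\epsilon^2 .$$

The algorithm stores a constant number of vertices, counters up to $T$ and $N$, and one running sum of absolute value at most $NT$. It recomputes degrees and entries of $g$ from the input when needed. Its space is therefore
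$$O(\log(nNT))=O\bigl(\log(n/\epsilon)+\log\log(1/\gamma)\bigr).$$
This proves Theorem 1. ∎

## 3. Proof of Theorem 2

The proof in [1] constructs $\binom n2$ starting vectors for the power method and estimates ratios of norms for each. We instead measure how long a single trace takes to become small. Estimating traces by random walks is standard; see, for example, [13].

The eigenvalues $\lambda_1,\dots,\lambda_n$ of $\Delta$ are those of $L$, so they are real. They lie in $[0,2]$ because $\|Ph\|\le\|h\|$, and their sum is $\operatorname{tr}\Delta\le n\le\kappa$. An eigenvector for $\lambda$ lies in $\operatorname{Im}\Delta$, so Lemma 3 gives $\lambda\ge1/\kappa$.

Put $s=\lceil6/\delta\rceil$ and $q=1-\lambda/s\in[1/2,1)$. The matrix $Q=I-\Delta/s$ is stochastic. Define
$$H(k)=\operatorname{tr}(Q^k\Delta)=\sum_j\lambda_j(1-\lambda_j/s)^k .$$
The zero eigenvalues contribute nothing, however many there are. Hence
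$$q^k/\kappa\le H(k)\le\kappa q^k.\tag{2}$$
If $Y_0,Y_1,\dots$ is the walk with transition matrix $Q$ from a uniformly random vertex, then $H(k)=\mathbb E[n\,\Delta(Y_k,Y_0)]$. This random variable lies in $[-n,n]$.

**The algorithm.** Let $\tau=(3\kappa)^{-s}$ and $M=s\kappa^2/\tau$.

> For $k=1,\dots,M$, estimate $H(k)$ to within $\tau$ by averaging samples. At the first $k$ whose estimate is at most $2\tau$, stop and output $\tilde\lambda=s^2\ln(3\kappa)/k$. If there is no such $k$, output $0$.

By Hoeffding's inequality, $O((n/\tau)^2\log(M/\gamma))$ samples per estimate make all estimates accurate with probability at least $1-\gamma$. The counters and the running sum take $O(s\log\kappa+\log\log(1/\gamma))$ bits, as required.

Suppose all estimates are accurate. By (2) and the inequality $e^{-z}\le1/z$ for $z>0$,
$$H(M)\le\kappa e^{-M/(s\kappa)}\le\tau,$$
so the algorithm stops at some $k\le M$. At that point $H(k)\le3\tau$, which gives $q^k\le3\kappa\tau$. Also $q^{k-1}\ge\tau/\kappa$: this is trivial for $k=1$, and otherwise follows from $H(k-1)>\tau$. Since $q\ge1/2$,
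$$(3\kappa)^{-s-1}\le q^k\le(3\kappa)^{-s+1}.$$
Taking logarithms gives
$$(1-1/s)\,\tilde\lambda\le s\ln(1/q)\le(1+1/s)\,\tilde\lambda .$$
The inequalities $z\le-\ln(1-z)\le z/(1-z)$, at $z=\lambda/s\le2/s$, give
$$\lambda\le s\ln(1/q)\le\frac{\lambda}{1-2/s}.$$
Combining the last two displays,
$$(1-\delta/6)\lambda\le\frac{\lambda}{1+1/s}\le\tilde\lambda\le\frac{\lambda}{1-3/s}\le(1+\delta)\lambda.\qquad∎$$

## 4. Fair coins and finite precision

Both theorems hold for Turing machines with fair coins and input numbers written in binary. Round $\epsilon,\delta,\gamma$ down to powers of two, and use a power of two to scale the weights.

Fix a precision of $p$ bits. Since $1\le d_u\le nB$, we can compute $\sqrt{d_u}$, $g(u)$, and the entries and partial row sums of $P$ and $Q$ to within $2^{-p}$ in space $O(p+\log n)$. Square roots are found by binary search. We keep the rounded entries of $g$ and $\Delta$ in $[-1,1]$.

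To draw a vertex, take a uniform $p$-bit number in $[0,1)$. Choose the first vertex whose computed cumulative probability exceeds it, or the last vertex if none does. Compare this with an exact draw using a uniform real $U$ with the same first $p$ bits. The draws agree unless $U$ is within $2\cdot2^{-p}$ of one of the $n$ true cumulative probabilities. This has probability at most $4n2^{-p}$.

The rounded samples are still independent and obey the same bounds, so Hoeffding's inequality applies to them. It remains to bound the change in their mean.

* **Theorem 1.** The length $K$ is drawn exactly, since $T$ is a power of two. The mean of $Z_i$ changes by at most $T2^{-p}+2T\cdot4nT2^{-p}$. Computing $\tilde x_i$ to within $2^{-p}$ amounts to a further error of at most $2^{-p}$ in $\tilde f(i)$. The total is at most $\alpha$ for some $p=O(\log(n/\epsilon))$.
* **Theorem 2.** A sample uses at most $M+1$ draws, so its mean changes by $O(n^2M2^{-p})$. This is at most $\tau/2$ for some $p=O(s\log\kappa)$, and we allow $\tau/2$ for sampling error. We round the output down with relative error at most $\delta/2$, computing $\ln(3\kappa)=\int_1^{3\kappa}dt/t$ by a Riemann sum. This suffices because $(1-\delta/6)(1-\delta/2)\ge1-\delta$.

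## 5. Two extensions

Neither extension is needed above. They show that the same proof gives the whole pseudoinverse and handles Eulerian graphs, two cases treated in [2].

**Arbitrary right-hand sides.** Let $b$ be any unit vector, let $L^\dagger$ be the Moore–Penrose pseudoinverse, and define $f,g$ as before. Then $g=\Delta f+g_0$ with $Pg_0=g_0$, and $\|\Delta f\|\le\|LL^\dagger b\|_2\le1$. Take an independent copy $K'$ of $K$, and use
$$Z_i'=\sum_{t<K}\bigl(g(X_t)-g(X_{t+K'})\bigr).$$
Put $R=\frac1T\sum_{k<T}P^k$. The contribution of $g_0$ cancels in expectation, and the first telescoping sum gives $\mathbb EZ_i'=((I-R)^2f)(i)$. This differs from $f(i)$ by at most $3\|Rf\|\le6\kappa^2/T$, by the proof of Lemma 4. Since $|Z'_i|\le2T$, only constants change. Taking $b$ to be a standard basis vector gives a column of $L^\dagger$.

**Eulerian directed graphs.** Replace the symmetry of $W$ by the condition $\sum_vw_{uv}=\sum_vw_{vu}=d_u$. Then $\sum_{u\in S}d_u\Delta\varphi(u)=0$ still holds for every $\varphi$ and every weakly connected component $S$. So in Lemma 3 only the bound along an edge $y\to z$ needs a new argument.

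Put $\varphi(u)=\max(h(u),h(y))$. From $P\varphi\ge Ph$ and $P\varphi\ge h(y)$ we get $\Delta\varphi\le\|\Delta h\|$ at every vertex. Hence
$$h(z)-h(y)\le\sum_vw_{yv}\bigl(\varphi(v)-\varphi(y)\bigr)=-d_y\Delta\varphi(y)=\sum_{u\ne y}d_u\Delta\varphi(u)\le n^2B\|\Delta h\|.$$
Applying this to $-h$ as well gives the edge bound, and Lemma 3 follows.

The edge bound holds for all $h$, so $\ker\Delta$ consists of the functions constant on components. The same is true for the reversed graph, whose Laplacian is $L^\top$. Thus $\ker L=\ker L^\top$, and so $L^\dagger b\in\operatorname{Im}L^\top=\operatorname{Im}L$. The rest of Section 2 applies unchanged, and Theorem 1 holds for Eulerian graphs.
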